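# Single Spin Asymmetry in Heavy Quarkonium Production with a Soft Recoil Gluon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the single transverse spin asymmetry in heavy quarkonium production at low transverse momentum when the recoil gluon is soft. The quark pair then crosses the nucleon remnant as a color octet and radiates only afterwards. Summing the final state interactions to all orders, we find that the known selection rule for the color-singlet model is reversed: the leading-power asymmetry is nonzero in $ep$ collisions and vanishes in $pp$ collisions. We give closed forms for $J/\psi$ at any photon virtuality. In photoproduction the singlet and octet Sivers terms have opposite signs and a parameter-free ratio. For $h_c$ the reversal holds for the inclusive cross section.

**1. Introduction.** The Sivers single spin asymmetry (SSA) [1] arises from initial and final state interactions, which form the gauge link of a transverse momentum dependent (TMD) distribution [2]. It is therefore sensitive to color flow. Yuan [3] used this to obtain a selection rule for quarkonium production in non-relativistic QCD (NRQCD) [4] at $P_\perp\ll M$, where $M=2m$ is the quarkonium mass. By this rule, the SSA in $ep$ collisions is nonzero only in the color-octet model, and in $pp$ collisions only in the color-singlet model.

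The same pattern is found in the color gauge invariant parton model, where the singlet SSA is zero in $ep$ [5] and nonzero in $pp$ [6]. The most complete results are the leading-order twist-three calculations of singlet $J/\psi$ production in $ep$ [7] and $pp$ [8]. Ref. [7] found nonzero terms, including a hard pole, and concluded that the rule fails at large $P_\perp$. In the TMD region, the hadronization of an octet pair is described by shape functions [9], and its conversion into a singlet by soft transition functions [10]. We take from Ref. [10] the idea of combining such a transition with the gluon TMD.

In this paper we show that the rule fails at leading power inside the low-$P_\perp$ region. We consider

$$
A(P_A,S_\perp)+B\to H(P)+g(k)+X,\qquad \Lambda,\ mv^2\ll\omega\ll M, \tag{1}
$$

where $B$ is a photon or an unpolarized nucleon. Here $\omega$ is the gluon energy in the rest frame of $H$, $v$ is the heavy quark velocity, and $\Lambda$ is the typical transverse momentum supplied by the nucleon. We find:

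| | $ep$ | $pp$ |
|---|---|---|
| singlet, Ref. [3] | zero | nonzero |
| singlet, region (1) | nonzero, Eq. (14) | zero |
| octet, region (1) | nonzero, Eq. (15) | zero |

The one-gluon-exchange part of the singlet $J/\psi$ results must be contained in Refs. [7,8] as a limit, which was not taken there. We use Ref. [8] as a check. The all-order spin-dependent formula, the octet and $h_c$ results, and the relation between singlet and octet asymmetries go beyond those papers.

We work at leading power in $\omega/M$, at lowest order in the coupling of the recoil gluon, and to all orders in the gluon field $A^+(\xi^-,\xi_\perp)$ of the polarized nucleon. We assume that in the rest frame of the pair this field is confined to $|\xi^-|\lesssim L\sim1/M$. Equivalently, the multi-gluon correlators vary little when a momentum fraction is shifted by $x\omega/M$. This is the smoothness usually assumed in soft-gluon-pole calculations.

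**2. Final state interactions before the pair radiates.** We start with a photon of momentum $q$ and virtuality $Q^2$. In the rest frame of the pair the nucleon moves along $\mathbf n=\hat z$, and $k^\pm=(k^0\pm k^z)/\sqrt2$. The absorbed gluon has

$$
p=E_p(1,\mathbf n),\qquad E_p=\frac{M^2+Q^2}{2M},\qquad x=\frac{M^2+Q^2}{2P_A\cdot q}.
$$

Let $z=P_A\cdot P/P_A\cdot q$, and let $\theta$ be the angle between the recoil gluon and $\mathbf n$. Conservation of minus momentum gives $\omega(1-\cos\theta)=\mu$, where $\mu\equiv(1-z)M$. Hence

$$
\omega=\frac{k_\perp^2+\mu^2}{2\mu},\qquad
\cos\theta=\frac{k_\perp^2-\mu^2}{k_\perp^2+\mu^2},\qquad
\mathbf k_\perp=\boldsymbol\ell-\mathbf P_\perp , \tag{2}
$$

where $\boldsymbol\ell$ is the total transverse momentum taken from the nucleon. Region (1) is thus selected by $P_\perp\sim(1-z)M\ll M$.

Ref. [3] attaches the exchanged gluon $k_1$ to the outgoing singlet pair and to the recoil gluon, and shows that both eikonal poles cancel. The gluon can also attach to the pair before the emission. The pair is then an octet, so the quark and antiquark contributions add. The two intermediate propagators give

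$$
\frac{1}{\omega-k_1^+/\sqrt2+i0}\;\frac1\omega . \tag{3}
$$

The pole lies at $k_1^+/p^+=\omega/E_p$, which is the hard pole of Ref. [7]. For $\omega\ll M$ it approaches the soft-gluon pole and acts as an ordinary final state interaction. A similar merging is known for light quarks [11]. We now sum these interactions.

We first need the amplitude for $\gamma^*g\to Q\bar Q$ near threshold. Let $\epsilon$ and $e$ be the photon and gluon polarizations, and let $p_{1,2}=(m,\pm\boldsymbol\kappa)$. After using the Dirac equation, and without couplings and color, the two diagrams give

$$
-\bar u(p_1)\left[\left(\frac{e\cdot p_1}{p\cdot p_1}-\frac{e\cdot p_2}{p\cdot p_2}\right)\not\!\epsilon+\frac{\not\!\epsilon\not\!p\not\!e}{2p\cdot p_2}+\frac{\not\!p\not\!e\not\!\epsilon}{2p\cdot p_1}\right]v(p_2). \tag{4}
$$

We expand to first order in $\boldsymbol\kappa$, with $p\cdot p_{1,2}=E_p(m\mp\kappa_z)$. For a transverse photon we define $s=(\mathbf e\times\boldsymbol\epsilon)_z$ and use

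$$
\{\not\!\epsilon,\not\!p\not\!e\}=-2is\not\!p\,\Sigma_z,\qquad [\not\!p\not\!e,\not\!\epsilon]=2(e\cdot\epsilon)\not\!p ,
$$

$$
\bar u\gamma^0v=0,\qquad \bar u\gamma^iv=2m\,\phi^\dagger\sigma^i\chi,\qquad
\bar u\not\!p\,\Sigma_zv=-2E_p\,\phi^\dagger[m+i(\boldsymbol\kappa\times\boldsymbol\sigma)_z]\chi .
$$

Here $\phi$ and $\chi$ are Pauli spinors and $\Sigma_z$ is the Dirac spin matrix. For a longitudinal photon, current conservation allows $\epsilon\to Qp/(ME_p)$, and only the first term of (4) survives. In both cases (4) equals $-2\phi^\dagger\Psi_0\chi$, with

$$
\Psi_0=is+\frac1m\kappa^iR^{ij}\sigma^j,\qquad \rho=\frac{M^2-Q^2}{M^2+Q^2}, \tag{5}
$$

$$
\text{transverse:}\quad R^{ij}=\rho\,e^i\epsilon^j+\epsilon^ie^j+(\mathbf e\cdot\boldsymbol\epsilon)\,n^in^j,
$$

$$
\text{longitudinal:}\quad s=0,\quad R^{ij}=\sqrt{1-\rho^2}\,e^in^j .
$$

The pair starts in the state $\Psi_0t^a$, a matrix in spin and color. The quark acts on it from the left and the antiquark from the right. To order $1/m$ it evolves as

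$$
\partial_\tau\Psi=-ig[A^0,\Psi]-\frac{i\kappa^2}{m}\Psi-\frac g2\Big\{E^i,\frac{\partial\Psi}{\partial\kappa^i}\Big\}+\frac{ig}{2m}\{\boldsymbol\sigma\cdot\mathbf B,\Psi\}. \tag{6}
$$

The last two terms are the relative Lorentz force and the Pauli interaction. Only they can turn an octet into a singlet.

We take $\boldsymbol\kappa$ to be the gauge covariant momentum. Emission from the off-shell quark in (4) is then included, and other corrections to the vertex are suppressed by $\omega/m$. The singlet part of $\{t^b,t^a\}$ is $\delta^{ab}/N_c$, so the singlet $^3S_1$ amplitude at $\boldsymbol\kappa=0$ is

$$
-\frac{g}{2mN_c}\,\sigma^j\int_0^\infty d\tau\,\big[E_b^i(\tau)R^{ij}+sB_b^j(\tau)\big]\,U_{ba}(\tau,0). \tag{7}
$$

Here $U$ is the adjoint gauge link along the path of the pair.

We write the total field as the nucleon field plus the radiated field $\mathcal A$, in the gauge $\mathcal A^-=0$. The charges of the nucleon do not couple to $\mathcal A$ in this gauge. The linearized field equations are

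$$
(2D^+\partial^--\partial_\perp^2)\mathcal A^i=0,\qquad \partial^-\mathcal A^++\partial_i\mathcal A^i=0 .
$$

They imply that every component of the radiated field strength, including $D^+\mathcal A^i-\partial^i\mathcal A^+$, is of order $\omega\mathcal A$, even inside the nucleon field. There are three contributions to consider.

(a) The gluon is emitted at $\tau\lesssim L$. The integral in (7) extends over times of order $1/\omega$, so this part is of relative order $\omega L\ll1$.

(b) The nucleon's own $\mathbf E$ or $\mathbf B$ changes the state of the pair, with amplitude of order $\Lambda/m$. If the pair becomes a singlet, no charge is left to emit the gluon, and emission before the conversion is again suppressed by $\omega L$. If the pair stays an octet, a second transition is needed, so the term is of relative order $\Lambda/m$.

(c) The gluon is emitted at $\tau\gg L$. It is then a free wave, and $U(\tau,0)$ has reached its final value. Since $A^+$ does not depend on $\xi^+$, this value is the future-pointing light-like link $\mathcal L^{\infty}$.

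Only (c) remains. For a gluon with polarization $\mathbf e'$ we have $\int_0^\infty d\tau\,\mathbf E=\mathbf e'$ and $\mathbf B=\hat{\mathbf k}\times\mathbf E$. The amplitude is therefore $(\mathcal L^\infty F^{+i})_b\,e^i$, summed over two linear polarizations and Fourier transformed at $(x,\boldsymbol\ell)$, times

$$
-\frac{g}{MN_c}\,\boldsymbol\sigma\cdot\mathbf V,\qquad V^j=e'^iR^{ij}+s\,(\hat{\mathbf k}\times\mathbf e')^j . \tag{8}
$$

Its square contains the gluon TMD $\Phi^{ij}(x,\boldsymbol\ell)$ with future-pointing links, normalized by $\int d^2\ell\,\Phi^{ii}=G(x)$. This is the distribution that Ref. [3] obtained for the octet model.

The same argument applies when the final pair is a $^1S_0$ or $^3P_J$ octet. The gluon is then emitted by the first term of (6), after the pair has left the nucleon field. The squared emission factor is $4g^2N_ck_\perp^2/(k_\perp^2+\mu^2)^2$.

**3. SSA in $ep$ collisions.** Summing over the polarization of the recoil gluon gives

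$$
\sum|\mathbf V|^2=R^{ij}R^{ij}-(\hat k^iR^{ij})^2+2s^2-2(1-\rho)s^2\cos\theta .
$$

With $\zeta=(\hat{\mathbf k}\cdot\mathbf e)^2$, the three photon polarizations give

$$
\begin{aligned}
\boldsymbol\epsilon\parallel\mathbf e:&\quad(1+\rho)^2(1-\zeta)+\sin^2\theta,\\
\boldsymbol\epsilon\perp\mathbf e:&\quad3+\rho^2(1-\zeta)+\zeta-\sin^2\theta-2(1-\rho)\cos\theta,\\
\text{longitudinal}:&\quad(1-\rho^2)(1-\zeta).
\end{aligned}
$$

We average over the lepton azimuth. The weights are then $\frac12$, $\frac12$ and $\varepsilon_y=(1-y)/(1-y+y^2/2)$, where $y$ is the lepton inelasticity. The sum is $e^ie^jW^{ij}$, with

$$
W^{ij}=\delta^{ij}\big[2+\beta-(1-\rho)\cos\theta\big]-\beta\,\hat k_\perp^i\hat k_\perp^j,\qquad \beta=\rho(1+\rho)+\varepsilon_y(1-\rho^2), \tag{9}
$$

where $\hat{\mathbf k}_\perp=2\mu\mathbf k_\perp/(k_\perp^2+\mu^2)$. The same weights applied to $s^2$ and $R^{ij}R^{ij}$ give the octet combination

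$$
\Theta=\tfrac12\langle O_8(^1S_0)\rangle+\big(\tfrac32+\beta\big)\langle O_8(^3P_0)\rangle/m^2 .
$$

The normalization follows from the $2\to1$ octet cross section [12],

$$
\sigma_{2\to1}=\frac{128\pi^3\alpha\alpha_se_Q^2\,xG}{M(M^2+Q^2)^2}\,\frac\Theta8,
$$

written here with the flux factor $2(M^2+Q^2)$. For the singlet, Eq. (8) replaces $\Theta/8$ by $g^2\langle O_1\rangle|\mathbf V|^2/27M^2$, where $\langle O_1\rangle$ is the singlet $^3S_1$ matrix element. The gluon phase space is $dz\,d^2k_\perp/[16\pi^3(1-z)]$. We obtain

$$
\frac{d\sigma}{dz\,d^2P_\perp}=\frac{32\pi\alpha\alpha_s^2e_Q^2\,x}{(1-z)M(M^2+Q^2)^2}\int d^2\ell\;\Phi^{ij}(x,\boldsymbol\ell)\left[\frac{\langle O_1\rangle}{27M^2}W^{ij}+\frac{3\Theta}{8\mu^2}\,\delta^{ij}\sin^2\theta\right], \tag{10}
$$

with $\mathbf k_\perp$ and $\theta$ given by (2). This holds for a polarized nucleon and involves no expansion in $\ell/P_\perp$. The omitted $^3S_1$ octet channel is smaller than the singlet by $v^4$. Quark-initiated channels are smaller than the octet term by $\omega/M$.

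The spin-averaged singlet pattern is

$$
w=\tfrac12W^{ii}=2-(1-\rho)\cos\theta+\tfrac\beta2(1+\cos^2\theta). \tag{11}
$$

For real photons $\rho=1$, $\beta=2$ and $w=3+\cos^2\theta$. This reproduces the soft limit of the Berger–Jones cross section [13], including its normalization. For $Q\neq0$, the transverse and longitudinal parts of (11) agree with the soft limit of Eqs. (A1) and (A2) of Ref. [7]. That comparison tests the sign of the electric–magnetic interference.

We now expand (10) for $\ell\ll P_\perp$. Only the symmetric part of $\Phi^{ij}$ enters. Rotation invariance and parity fix its first moment:

$$
\int d^2\ell\;\ell^k\,\Phi^{(ij)}=\frac G2\Big[\delta^{ij}a^k+\delta^{ik}c^j+\delta^{jk}c^i-\delta^{ij}c^k\Big], \tag{12}
$$

with $\mathbf a$ and $\mathbf c$ both along $\mathbf n\times\mathbf S_\perp$. The vector $\mathbf a$ is the mean transverse momentum of the gluons, that is, the first moment of the Sivers function. The vector $\mathbf c$ is its analog for linearly polarized gluons. In the notation of Ref. [7], $\mathbf a\propto N(x,x)-N(x,0)$ and $\mathbf c\propto N(x,0)$.

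Let $A_N$ be the ratio of the spin-dependent to the spin-averaged cross section. Because $W^{ij}$ is even in $\mathbf k_\perp$, we have $W(\boldsymbol\ell-\mathbf P_\perp)\simeq W(\mathbf P_\perp)-\boldsymbol\ell\cdot\boldsymbol\partial\,W(\mathbf P_\perp)$. Thus

$$
wA_N^{(1)}=-\mathbf a\cdot\boldsymbol\partial\,w-c^j\,\partial_i\big(W^{ij}-\delta^{ij}w\big). \tag{13}
$$

From here on $\theta$ is evaluated at $\boldsymbol\ell=0$, so that $\tan(\theta/2)=(1-z)M/P_\perp$. The derivatives we need are

$$
P_\perp\frac{\partial\cos\theta}{\partial P_\perp}=\sin^2\theta,\qquad
\partial_i\big(W^{ij}-\delta^{ij}w\big)=-\frac{8\beta\mu^4P_\perp^j}{(P_\perp^2+\mu^2)^3}.
$$

The singlet asymmetry is then

$$
A_N^{(1)}=\frac{\sin^2\theta}{w}\;\frac{(1-\rho-\beta\cos\theta)\,\mathbf a\cdot\mathbf P_\perp+\beta(1-\cos\theta)\,\mathbf c\cdot\mathbf P_\perp}{P_\perp^2}. \tag{14}
$$

The same steps applied to the octet pattern $\sin^2\theta$ give

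$$
A_N^{(8)}=2\cos\theta\;\frac{\mathbf a\cdot\mathbf P_\perp}{P_\perp^2}. \tag{15}
$$

Both asymmetries are of order $\Lambda/P_\perp$, and both stay finite as $M\to\infty$ at fixed $\theta$. If instead $z<1$ is held fixed, Eq. (14) falls as $\Lambda P_\perp/(1-z)^2M^2$, and we recover the zero of Ref. [3].

For real photons these formulas have several consequences. First, the Sivers terms have opposite signs:

$$
\left.\frac{A_N^{(1)}}{A_N^{(8)}}\right|_{\text{Sivers}}=-\frac{\sin^2\theta}{3+\cos^2\theta}. \tag{16}
$$

No nonperturbative quantity enters this ratio. The sign arises because the singlet pattern has a minimum at $\theta=\pi/2$, where the octet pattern has a maximum.

Second, at $P_\perp=(1-z)M$ the octet asymmetry vanishes, while $A_N^{(1)}=2\,\mathbf c\cdot\mathbf P_\perp/3P_\perp^2$. At this point the leading asymmetry comes from the singlet channel alone.

Third, the full Sivers term of (10) is proportional to

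$$
\sin^2\theta\cos\theta\left[\frac{3\Theta}{8(1-z)^2}-\frac{\langle O_1\rangle}{27}\right]\frac{\mathbf a\cdot\mathbf P_\perp}{P_\perp^2}. \tag{17}
$$

Since $\Theta/\langle O_1\rangle\sim v^4$, the singlet channel dominates this term when $1-z\gg v^2$.

The singlet effect also survives integration over $z$ with an inelasticity cut $z<z_c$, where $(1-z_c)M\sim P_\perp$. Using $dz/(1-z)=-d\theta/\sin\theta$ and dropping terms suppressed by $P_\perp/M$, we find

$$
\int^{z_c}\frac{dz}{1-z}\,wA_N^{(1)}=\frac{\sin^2\theta_c\;\mathbf a\cdot\mathbf P_\perp+(1+\cos\theta_c)(3-\cos\theta_c)\,\mathbf c\cdot\mathbf P_\perp}{P_\perp^2}. \tag{18}
$$

For $h_c$ production the soft region dominates even without a cut. The $S$-wave part of (5) acquires the phase $e^{-i\kappa^2\tau/m}$, on which the force term of (6) acts. The resulting singlet $^1P_1$ amplitude is proportional to

$$
\frac{gs}{m}\,\kappa^i\int_0^\infty d\tau\,\tau\,E^i_b(\tau)\,U_{ba}(\tau,0)\;\to\;\frac{igs}{m\omega}\,\boldsymbol\kappa\cdot\mathbf e'\;\mathcal L^\infty_{ba}. \tag{19}
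$$

The radiation pattern is $\delta^{ij}/\omega^2$, and

$$
\int\frac{d\mu}{\mu\,\omega^2}=\frac2{k_\perp^2}.
$$

This integral converges at $\mu\sim k_\perp$. Hard gluons give no $1/k_\perp^2$ term, because there is no singlet $2\to1$ amplitude. The inclusive singlet asymmetry for $\Lambda,mv^2\ll P_\perp\ll M$ is therefore

$$
A_N^{h_c}=\frac{2\,\mathbf a\cdot\mathbf P_\perp}{P_\perp^2}. \tag{20}
$$

This is what NRQCD renormalization requires. The logarithm from the $1/k_\perp^2$ tail is absorbed into $\langle O_8(^1S_0)\rangle$, so the two channels must carry the same gauge link.

**4. SSA in $pp$ collisions.** As in Ref. [3], we take one unpolarized gluon from $B$. It creates the $^1S_0$ or $^3P_J$ octet through the color tensor $(D^a)_{ce}=d^{ace}$, with the spin structure (5) at $Q=0$.

The incoming gluon crosses the first part of the nucleon field, and the pair crosses the rest. At transverse position $\mathbf b$ the vertex is the color matrix

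$$
\Gamma^i(\mathbf b)=\int d\xi^-e^{ixP_A^+\xi^-}\,U_{\mathbf b}(\infty,\xi^-)\,D^aF_a^{+i}(\xi^-,\mathbf b)\,U_{\mathbf b}(\xi^-,-\infty). \tag{21}
$$

We also write $U(\mathbf y)=U_{\mathbf y}(\infty,-\infty)$.

Parity combined with time reversal flips $S_\perp$ and reflects the field through the origin. It also conjugates color, which has no effect on traces with two $D$ matrices. The reflection reverses the path ordering. Since $U$ is real orthogonal and $D^a$ is real symmetric,

$$
U(\mathbf y)\to U^T(-\mathbf y),\qquad \Gamma^i(\mathbf b)\to\Gamma^{i\dagger}(-\mathbf b). \tag{22}
$$

A translation by $\mathbf b_1+\mathbf b_2$ then gives

$$
\big\langle{\rm Tr}\,\Gamma^i(\mathbf b_1)\Gamma^{j\dagger}(\mathbf b_2)\big\rangle_{S}=\big\langle{\rm Tr}\,\Gamma^j(\mathbf b_1)\Gamma^{i\dagger}(\mathbf b_2)\big\rangle_{-S}. \tag{23}
$$

The part symmetric in $i,j$ is thus independent of the spin. This is the octet cancellation of Ref. [3].

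By Sec. 2, the same correlator now controls the singlet channel. The late transition gives the convolution (10), with $\Phi^{ij}$ replaced by the Fourier transform of (23). The tensor $W^{ij}$ is symmetric, so this contribution has no SSA.

One term has no analog in $ep$ collisions. The incoming gluon can radiate first, and the nucleon field can then produce the singlet directly, with some amplitude $C_e$ for incoming color $e$. For $h_c$ this term is suppressed by $\Lambda/M$, as the factor $\tau$ in (19) shows. For $J/\psi$ it is of relative order $\Lambda/\omega$ and must be examined. At that order all fields can be taken at one transverse position. The interference with the late transition then has the color factor

$$
C_{e'}\,(T^d)_{e'e}\,(U^T\Gamma^{*})_{de},
$$

where $T^d$ are the adjoint generators. By (21), $U^T\Gamma^*$ is a linear combination of the matrices $D^a$, so it is symmetric in $d,e$. The generator $(T^d)_{e'e}$ is antisymmetric in $d,e$. The interference therefore vanishes.

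It follows that soft recoil gluons give no singlet $J/\psi$ asymmetry of order $\Lambda/P_\perp$. For $h_c$ they give the whole leading cross section, and the inclusive singlet SSA vanishes at leading power.

The full twist-three result of Ref. [8] gives an independent test. In the soft limit $\hat t,\hat u\to0$, its hard-pole position $H=(M^2-\hat u)/(\hat s-\hat u)$ tends to 1. The five hard coefficients in Eqs. (21)–(25) of that paper reduce to a common factor times the following polynomials:

| correlator | coefficient |
|---|---|
| $N(x,x)$ | $-(2\hat t^2-\hat t\hat u+\hat u^2)$ |
| $N(x,Hx)$ | $2\hat t^2-\hat t\hat u+\hat u^2$ |
| $N(x,0)$ | $6\hat t^2+\hat t\hat u+3\hat u^2$ |
| $N(x-Hx,x)$ | $-(4\hat t^2+3\hat t\hat u+3\hat u^2)$ |
| $N(Hx,Hx-x)$ | $-2\hat t(\hat t-\hat u)$ |

Each row alone gives an asymmetry of order $\Lambda/\omega$, and the derivative terms are smaller by $\omega/M$. At $H=1$ the first two correlators coincide, and so do the last three, because $N(0,x)=N(x,0)$. Both sets of coefficients sum to zero, as we predict.

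It remains to treat an octet final state with a soft recoil gluon. Soft radiation breaks TMD factorization of the dijet SSA [14], so the cancellation is not automatic. The gluon is emitted either by the pair after the nucleon field, or by the incoming gluon before it. In the second case it crosses the field itself [15]. For a gluon of color $c$ at position $\mathbf y$, with $\sqrt2k^-=\mu$, the amplitude is proportional to

$$
\mathbf K_\mu(\mathbf y-\mathbf b)\,T^c\,\Gamma^i(\mathbf b)-\mathbf K_0(\mathbf y-\mathbf b)\,U^{cd}(\mathbf y)\,\Gamma^i(\mathbf b)\,T^d. \tag{24}
$$

Here $\mathbf K_\mu$ is the Fourier transform of $\mathbf k_\perp/(k_\perp^2+\mu^2)$, and it is odd in its argument.

Summing over the unobserved $\mathbf k_\perp$ sets $\mathbf y$ equal in the amplitude and its conjugate. The two squared terms contain only the correlator (23). The two interference terms contain one and the same operator, and add up to a multiple of

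$$
\int d^2y\,\big[\mathbf K_\mu(\mathbf y-\mathbf b_1)\cdot\mathbf K_0(\mathbf y-\mathbf b_2)+(1\leftrightarrow2)\big]\;\Big\langle U^{cd}(\mathbf y)\,{\rm Tr}\big[T^c\Gamma^i(\mathbf b_1)T^d\Gamma^{i\dagger}(\mathbf b_2)\big]\Big\rangle_S . \tag{25}
$$

By (22), flipping the spin is equivalent to replacing $\mathbf y$ by $\mathbf b_1+\mathbf b_2-\mathbf y$ in the matrix element. The kernel in square brackets is invariant under this replacement. Hence (25) is independent of the spin, and the octet SSA vanishes for each $k^-$, to all orders in the nucleon field.

**5. Summary.** We have shown that the quarkonium SSA is set by the color of the pair while it crosses the nucleon remnant. When the recoil gluon is soft, the pair is an octet at that moment even in the color-singlet model. The singlet SSA is then nonzero at leading power in $ep$ collisions and vanishes in $pp$ collisions. A nonzero $ep$ asymmetry at low $P_\perp$ is therefore not by itself evidence for the octet mechanism. The sign and angular dependence in Eqs. (14)–(17) do distinguish the two channels.

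These results hold at the accuracy stated in Sec. 1. We have not included loop corrections or proved factorization to all orders in $\alpha_s$. Region (1) is wider for bottomonium than for charmonium, where power corrections may be sizable. Inclusive $J/\psi$ production in $pp$ collisions also receives contributions from hard recoil gluons, to which our cancellation does not apply. The conclusion of Ref. [3] for states produced without a recoil gluon, such as $\eta_c$ and $\chi_{c0,2}$ in $pp$ collisions, is unchanged.
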